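# A Short Proof of the Sum Capacity Theorem for 3-Way Relay Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

The sum capacity of the symmetric Gaussian 3-way relay channel with circular message exchange is revisited. According to a theorem of Matthiesen, Zappone, and Jorswieck, decode-and-forward attains it whenever the downlink is weak enough relative to the uplink. First, this theorem is proved over its entire SNR range from Fano's inequality and the point-to-point coding theorem, with no multi-user coding theorem and no linear program. The converse assumes that the users encode without looking at their received signals, as the original argument does tacitly. Next, this assumption is shown to be necessary. With the adaptive encoders admitted by the original definition of a code, the claimed sum capacity is exceeded at every interior point of the SNR range.

## I. Introduction

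Terminals that cannot hear each other can still exchange data through a shared relay. The multi-way relay channel (MWRC) models this situation. In [2], amplify-and-forward (AF), decode-and-forward (DF), and compress-and-forward rates are derived for groups of users who all want each other's messages. In [3], the common-rate capacity is found for three or more users when all links have the same signal-to-noise ratio (SNR). In [1], three users instead pass their messages around a circle. The main capacity result there, [1, Theorem 1], states that

$$\frac{P_R}{N_S}\le\left(1+3\frac{P_S}{N_R}\right)^{2/3}-1\quad\Longrightarrow\quad C_\Sigma=\frac32\,\mathrm C\!\left(\frac{P_R}{N_S}\right),\tag{1}$$

and that DF achieves this sum rate.

The proof in [1], which is the only one known to us, imports two multi-user results. Its converse uses the outer bound of [4] for broadcast channels with receiver side information. Its direct part uses the DF region of [2], which rests on the multiple-access coding theorem and the broadcast scheme of [5]. The simplex algorithm is then applied to both regions.

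The scope of the converse needs care. The bound of [4] concerns a channel without feedback. It therefore applies to *restricted* encoders, whose outputs depend only on the user's message. This assumption is explicit in [2] and [3], and [2] warns that its own downlink bound needs it. The definition of a code in [1], however, also admits *adaptive* encoders, which can feed received symbols back to the relay. Feedback can enlarge the capacity region of a Gaussian broadcast channel [6], even when it is noisy [7]. Its interplay with message side information is studied in [8].

This paper makes two contributions.

1) We give a short, self-contained proof of (1) for restricted encoders. The users take turns on the uplink, the relay broadcasts two XORs, and the converse runs two decoders on one received sequence.

2) We do not prove (1) for adaptive encoders, because it is false for them. We construct an adaptive code that exceeds the claimed capacity whenever the inequality in (1) is strict. This construction is not needed for the first contribution.

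The ingredients of the short proof are known, and the simplification lies in showing that they suffice. The two XORs appear in [3]. The optimality of time division for a symmetric Gaussian uplink, and the interchangeability of statistically identical receivers, are textbook facts [9]. Chaining decoders is the idea behind the acyclic-subgraph bounds of [10] and [4]. In the counterexample, the use of weak linear feedback follows the spirit of [11] and [7], and the codebooks indexed by message pairs are as in [5] and [12].

Throughout, $\mathrm C(x)=\log_2(1+x)$, user indices are taken modulo 3, and $\oplus$ is bitwise XOR. Rounding of block lengths and message sizes is ignored.

## II. System Model

Three users and a relay operate in full duplex over the channel

$$Y_R=X_1+X_2+X_3+Z_R,\qquad Y_k=X_R+Z_k,\quad k=1,2,3.$$

The noises are mutually independent, white, circularly symmetric complex Gaussian processes. Their variance is $N_R$ at the relay and $N_S$ at the users. The expected power, averaged over the transmission, is at most $P_S$ for each user and $P_R$ for the relay.¹ After rescaling, all noises have unit variance and the power limits are

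$$u=P_S/N_R>0\quad\text{(users)},\qquad s=P_R/N_S>0\quad\text{(relay)}.$$

The hypothesis of (1) then reads $\frac32\mathrm C(s)\le \mathrm C(3u)$.

In a code of length $n$, user $k$ holds a message $M_k$ of $nR_k$ bits and wants $M_{k-1}$. The messages are uniform, and independent of each other and of the noise. The relay's $i$th input is a function of $Y_R^{i-1}$. The $i$th input of user $k$ is a function of $M_k$ in a *restricted* code, and of $(M_k,Y_k^{i-1})$ in an *adaptive* code. User $k$ outputs an estimate $d_k(M_k,Y_k^n)$, and $P_e$ is the probability that some estimate is wrong.

The supremum of $R_1+R_2+R_3$ over rates achievable with $P_e\to0$ is denoted by $C_\Sigma$ for restricted codes and by $C_\Sigma^{\rm ad}$ for adaptive codes.

The only coding theorem used for Theorems 1 and 2 is the following.

*Shannon's theorem [13]:* Let $r<\mathrm C(p/\nu)$. Draw $2^{mr}$ codewords independently and uniformly from the sphere $\{x\in\mathbb C^m:\|x\|^2=mp\}$. Send one through white Gaussian noise of variance $\nu$, and decode to the nearest codeword. Then the error probability, averaged over the draw, vanishes as $m\to\infty$. In particular, reliable codes of rate $r$ and power $p$ exist.

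---

¹The inputs are also described in [1] as zero-mean and i.i.d. over time. The definition of a code there imposes no i.i.d. condition, and the time-sharing scheme of [1, Lemma 2] does not satisfy one, so we follow that definition. Zero means cost nothing, since subtracting known means cannot increase the power.

## III. Bounds on the Sum Capacity

We prove one outer bound and one inner bound, and then compare them.

### A. Outer Bound

*Lemma 1:* For all $s$ and $u$, it holds that $C_\Sigma\le\frac32\mathrm C(s)$.

*Proof:* In a restricted code, $(M_1,M_2,M_3,X_R^n)$ is independent of the users' noises. Hence the law of $(M_1,M_2,M_3,Y_k^n)$ does not depend on $k$. Every decoder therefore errs with probability at most $P_e$ when it is given $Y=Y_1^n$ in place of its own received sequence.

Starting from $(M_k,Y)$, apply $d_k$ to obtain $M_{k-1}$, and then $d_{k-1}$ to obtain $M_{k-2}$. This fails with probability at most $2P_e$, so Fano's inequality gives

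$$(1-2P_e)\,n(R_{k-1}+R_{k-2})-1\le I(M_{k-1},M_{k-2};Y\mid M_k)\le h(Y)-h(Z_1^n)\le n\,\mathrm C(s).$$

The second step holds because conditioning reduces entropy and $h(Y\mid M_1,M_2,M_3,X_R^n)=h(Z_1^n)$. The third is the Gaussian maximum-entropy bound with $\mathbb E\|Y\|^2\le n(1+s)$. Divide by $n$, let $n\to\infty$, and sum over $k$ to get $2(R_1+R_2+R_3)\le3\,\mathrm C(s)$. ∎

### B. Decode-and-Forward

*Lemma 2:* A restricted DF code achieves every common rate $R<\min\{\frac13\mathrm C(3u),\frac12\mathrm C(s)\}$.

*Proof:* In a block of $n$ slots, each user transmits alone for $n/3$ slots at power $3u$. Since $3R<\mathrm C(3u)$, the relay decodes all three $nR$-bit messages by Shannon's theorem. In the next block it broadcasts

$$(M_1\oplus M_2,\;M_2\oplus M_3)$$

with one point-to-point code of rate $2R<\mathrm C(s)$. Every user decodes this pair, which together with its own message determines the other two messages.

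Meanwhile the users send fresh messages, so $B$ message triples take $B+1$ blocks. For fixed $B$, the union bound gives $P_e\to0$ as $n\to\infty$. The rate $RB/(B+1)$ tends to $R$ as $B\to\infty$. ∎

### C. Comparisons and Insights

*Theorem 1 ([1, Theorem 1], restricted encoders):* If $\frac{P_R}{N_S}\le\big(1+3\frac{P_S}{N_R}\big)^{2/3}-1$, then $C_\Sigma=\frac32\mathrm C\big(\frac{P_R}{N_S}\big)$, and DF achieves it.

*Proof:* The hypothesis says that $\frac12\mathrm C(s)\le\frac13\mathrm C(3u)$, so the sum rate of Lemma 2 meets the bound of Lemma 1. ∎

This completes the proof of the main theorem. The following remarks are side consequences of Lemma 1, and unlike Theorem 1 they draw on outside coding results.

*Remark 1:* For $s=u=S$, the hypothesis of Theorem 1 is $S\le3+2\sqrt3$. With full message exchange, restricted codes achieve the common rate $\frac12\mathrm C(S)$ per complex channel use for every $S$ [3, Theorem 6]. By Lemma 1, therefore, $C_\Sigma=\frac32\mathrm C(S)$ at all SNRs in this case.

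*Remark 2:* Lemma 1 also yields the gap estimates of [1, Theorem 2] for restricted codes. Let $s=u=S$. By [2, Propositions 1 and 3], a common rate $R$ is achieved by AF with joint decoding, or by relay quantization with noise variance $Q$, if for $j=1,2$, respectively,

$$jR<\mathrm C\!\left(\frac{jS^2}{1+4S}\right),\qquad\text{or}\qquad jR<\min\left\{\mathrm C\!\left(\frac{jS}{1+Q}\right),\ \mathrm C(S)-\mathrm C\!\left(\frac1Q\right)\right\}.$$

The second condition is the one obtained from noisy network coding (NNC) in [1]. Only $j=2$ is binding, because $\mathrm C(2x)\le2\,\mathrm C(x)$. With $Q=2+1/S$, both sum rates have the form $\frac32\mathrm C\big(\frac{2S^2}{1+cS}\big)$, where $c=4$ for AF and $c=3$ for NNC. For these values of $c$,

$$1+\frac{2S^2}{1+cS}-\frac2c(1+S)=\frac{c-2+(c^2-2c-2)S}{c\,(1+cS)}>0 .$$

The gap to Lemma 1 is thus below $\frac32\log_2\frac c2$. This is $1.5$ bit for AF and approximately $0.877$ bit for NNC.

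## IV. Adaptive Encoders

The first sentence of the proof of Lemma 1 fails for adaptive codes, since $X_R^n$ may then depend on a user's noise. We now show that the conclusion fails as well. The relay uses a noisy estimate of the noise at user 2 to cancel a fraction $\epsilon$ of it. The gain is of order $\epsilon$, while the costs in power and interference are of order $\epsilon^2$.

### A. A Downlink Code with Feedback

*Lemma 3:* For all $s,u>0$, there are rates with $r_1+r_2+r_3>3\,\mathrm C(s)$ and the following property. Let $W_1,W_2,W_3$ be independent uniform messages, where $W_k$ has $mr_k$ bits and is known to user $k$ and to the relay. Then an adaptive code of length $2m$ that meets the power limits delivers each $W_{k-1}$ to user $k$, with error probability vanishing as $m\to\infty$.

*Proof:* For a small $\epsilon>0$ to be chosen below, set

$$g=\sqrt{\frac u{1+2s}},\qquad t=1+\frac1{g^2},\qquad p=s-\frac{\epsilon^2t}2,\qquad \nu=1+\frac{\epsilon^2t}2 .$$

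Draw codewords $a(w_1,w_2)$ and $b(w_2,w_3)$ independently and uniformly from the sphere $\|x\|^2=mp$ in $\mathbb C^m$. Write $a=a(W_1,W_2)$ and $b=b(W_2,W_3)$. One prime marks the first $m$ downlink slots, and two primes mark the last $m$.

*Transmission.* The relay first sends $X'=(a+b)/\sqrt2$. User 2 echoes $gY_2'$ with a delay of one slot, while users 1 and 3 stay silent. The relay divides the received echo by $g$ and subtracts $X'$, which leaves

$$T=Z_2'+\tilde Z/g,$$

where $\tilde Z$ is the relay's noise during the echo. Thus $T$ is white Gaussian with variance $t$, and is independent of the messages and codebooks. The relay then sends

$$X''=(a-b)/\sqrt2-\epsilon T .$$

This is causal for $m\ge2$, because $T_i$ is received in slot $i+1$ and used in slot $m+i$.

*Power.* For any codebooks and messages, the relay's expected energy is $\|a\|^2+\|b\|^2+\epsilon^2tm=2ms$. Since $\|X'\|^2\le2ms$, the expected energy of user 2 is at most $g^2m(1+2s)=mu$. Both limits are met.

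*Decoding.* User $k$ forms

$$A_k=\frac{Y_k'+Y_k''}{\sqrt2}=a+\frac{Z_k'+Z_k''-\epsilon T}{\sqrt2},\qquad B_k=\frac{Y_k'-Y_k''}{\sqrt2}=b+\frac{Z_k'-Z_k''+\epsilon T}{\sqrt2}.$$

Each noise term is white Gaussian and independent of the messages and codebooks. For $k=1,3$, its variance is $\nu$. In $A_2$, its variance is only

$$\tfrac12\left[(1-\epsilon)^2+1+\epsilon^2/g^2\right]=\nu-\epsilon .$$

The users perform four decoding steps.

- User 2 decodes $W_1$ from $A_2$, using the codebook $a(\cdot,W_2)$.
- User 3 decodes $W_2$ from $B_3$, using $b(\cdot,W_3)$.
- User 1 decodes $W_2$ from $A_1$, using $a(W_1,\cdot)$.
- User 1 then decodes $W_3$ from $B_1$, using $b(W_2,\cdot)$.

Given the correct side message, each step is an instance of Shannon's theorem. By the union bound, the average error probability vanishes if

$$r_1<\mathrm C\!\left(\frac p{\nu-\epsilon}\right),\qquad r_2,r_3<\mathrm C\!\left(\frac p\nu\right).\tag{2}$$

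Some fixed choice of codebooks does at least as well as this average.

*Rates.* Let $f(\epsilon)=\mathrm C\big(\frac p{\nu-\epsilon}\big)+2\,\mathrm C\big(\frac p\nu\big)$. Since $p=s+O(\epsilon^2)$ and $\nu=1+O(\epsilon^2)$, we have

$$f(0)=3\,\mathrm C(s),\qquad f'(0)=\frac{s}{(1+s)\ln2}>0 .$$

Hence, for small $\epsilon>0$, some rates satisfy both (2) and $r_1+r_2+r_3>3\,\mathrm C(s)$. ∎

### B. Exceeding the Restricted Sum Capacity

*Theorem 2:* If $0<\frac{P_R}{N_S}<\big(1+3\frac{P_S}{N_R}\big)^{2/3}-1$, then $C_\Sigma^{\rm ad}>\frac32\mathrm C\big(\frac{P_R}{N_S}\big)$.

*Proof:* Take $r_1,r_2,r_3$ from Lemma 3. Since $\frac12\mathrm C(s)<\frac13\mathrm C(3u)$, there is a $\delta>0$ with

$$\tfrac12\mathrm C(s)+\delta r_k<\tfrac13\mathrm C(3u),\qquad k=1,2,3.\tag{3}$$

Fix $R<\frac12\mathrm C(s)$, put $m=\delta n$, and use blocks of $n+2m$ slots.

In the first $n$ slots of a block, user $k$ uploads $nR+mr_k$ fresh bits by time division. This is reliable by (3). In the same slots, the relay delivers $nR$ of each user's bits from the previous block with the two XORs of Lemma 2. In the last $2m$ slots, it delivers the remaining $mr_k$ bits of each user from the previous block by Lemma 3. Each part meets the power limits, whether or not the relay has decoded correctly.

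Pipelining as in Lemma 2 and letting $R\to\frac12\mathrm C(s)$ gives

$$C_\Sigma^{\rm ad}\ge\frac{\frac32\mathrm C(s)+\delta(r_1+r_2+r_3)}{1+2\delta}>\frac32\,\mathrm C(s).\qquad∎$$

*Remark 3:* For a numerical instance, take $s=u=1$ and $\epsilon=0.05$. Then $t=4$, $p=0.995$, and $\nu=1.005$, so (2) admits $r_1=1.029$ and $r_2=r_3=0.992$. Condition (3) holds with $\delta=0.16$. The resulting sum rate exceeds $1.501$ bit, whereas (1) gives $1.5$ bit.

## V. Conclusion

For restricted encoders, the sum capacity theorem of [1] follows from Fano's inequality, time division, and two XORs. The restriction cannot be removed, since weak feedback from a single user raises the sum capacity throughout the interior of the theorem's SNR range. Theorem 1 and Lemma 1 of [1] should therefore be read as statements about restricted encoders. We have not determined the value of $C_\Sigma^{\rm ad}$, nor whether adaptation helps at every point of the boundary of that range.
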